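\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ii}{\mathsf{inj}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\ex}{\mathsf{ex}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\title{A short proof that every graph is\\ eventually Tur\'an-good}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morrison, Nir, Norin, Rz\k{a}\.zewski and Wesolek proved that if $r\geq 300\vv(H)^9$, then no $K_{r+1}$-free graph has more copies of $H$ than the $r$-partite Tur\'an graph of the same order. We give a short, self-contained proof that needs only $r\geq 2\vv(H)^2$. A variant of the argument works for $r\geq 25\vv(H)$.
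\end{abstract}

\section{Introduction}

Given graphs $H$ and $G$, write $\mathcal{N}(H,G)$ for the number of subgraphs of $G$ that are copies of $H$, and call $G$ \emph{$F$-free} if $\mathcal{N}(F,G)=0$. The generalized Tur\'an number $\ex(n,H,F)$ is the largest value of $\mathcal{N}(H,G)$ over all $F$-free graphs $G$ with $n$ vertices. We write $\vv(G)=|V(G)|$ and $\ee(G)=|E(G)|$.

The \emph{Tur\'an graph} $T_r(n)$ is the complete $r$-partite graph on $n$ vertices whose part sizes differ by at most one. It attains $\ex(n,H,K_{r+1})$ when $H$ is an edge, by Tur\'an's theorem~\cite{T41}, and when $H$ is any clique, by a theorem of Zykov~\cite{Z49}. Gy\H{o}ri, Pach and Simonovits~\cite{GPS91} found further examples, and Alon and Shikhelman~\cite{AS16} took up the problem for general $H$ and $F$.

Following Gerbner and Palmer~\cite{GP22}, call $H$ \emph{$K_{r+1}$-Tur\'an-good} if $T_r(n)$ attains $\ex(n,H,K_{r+1})$ for all large $n$. They conjectured that every graph has this property once $r$ is large enough. Morrison, Nir, Norin, Rz\k{a}\.zewski and Wesolek~\cite{MNNRW23} proved the conjecture, showing that for $r\geq 300\vv(H)^9$ the Tur\'an graph is in fact extremal for every $n$. Yang~\cite{Y26} obtained the same conclusion for $r\geq 40\vv(H)^3$. For large $n$, Wang, Kang and Zhao~\cite{WKZ26} showed that $r\geq 168\ee(H)$ suffices, and Zhao, Kang and Wang~\cite{ZKW26} used cluster expansions to reach $r\geq C\vv(H)$ for an absolute constant $C$.

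The purpose of this note is to give a simple proof of the theorem of~\cite{MNNRW23}, in the following stronger form.

\begin{theorem}\label{thm:main1}
Every graph $H$ is $K_{r+1}$-Tur\'an-good for all $r\geq 2\vv(H)^2$.
\end{theorem}

As in~\cite{MNNRW23}, the proof does not require $n$ to be large; see Theorem~\ref{thm:main2} below. It relies on no outside result, not even Tur\'an's theorem. In Section~\ref{sec:linear}, which is not needed for the main proof, we adapt the argument to $r\geq 25\vv(H)$, again for every $n$.

\subsection{Preliminary definitions}

From now on $h=\vv(H)$. An \emph{injection} is an injective map $V(H)\to V(G)$. It \emph{covers} the vertices in its image, and it \emph{uses} a pair $xy$ of distinct vertices if it maps some edge of $H$ onto $\{x,y\}$. An \emph{embedding} is an injection that uses no non-edge of $G$. The number of embeddings, denoted by $\ii(H,G)$, is $\mathcal{N}(H,G)$ times the number of automorphisms of $H$. Thus the next statement contains Theorem~\ref{thm:main1}.

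\begin{theorem}\label{thm:main2}
Let $H$ be a graph and let $r\geq 2\vv(H)^2$. If $G$ is a $K_{r+1}$-free graph with $n$ vertices, then
\[
\ii(H,G)\leq \ii(H,T_r(n)).
\]
If $H$ has an edge and $n\geq \vv(H)$, then equality holds only for $G\cong T_r(n)$.
\end{theorem}

Suppose that $H$ has an edge and $\vv(G)=n\geq h$. Among the injections whose image is a given $h$-set, exactly $c=2\ee(H)(h-2)!$ use a given pair in that set. Hence each pair of vertices is used by exactly
\[
M=c\binom{n-2}{h-2}
\]
injections. In particular, deleting an edge from any $n$-vertex graph destroys at most $M$ embeddings.

\subsection{Proof Outline}

The earlier proofs~\cite{MNNRW23,Y26,WKZ26,ZKW26} bound the minimum degree of an extremal graph $G$ and pass to an $r$-partite subgraph by F\"uredi's stability theorem~\cite{F15}. They must then recover the lost embeddings while completing and balancing this subgraph, which calls for estimates in every graph along the way.

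We keep the idea from~\cite{MNNRW23} of weighing added edges against deleted ones, but we need a lower estimate only in $G$ itself: adding any edge to $G$ creates more than $M/2$ embeddings. This comes from induction on $n$, which shows that every vertex of $G$ is covered by many embeddings and therefore lies in many cliques. We then argue as for Tur\'an's theorem. One local change shows that $G$ is complete multipartite, and another shows that it is balanced.

Both changes have precedents. The first is a step of Erd\H{o}s's proof of Tur\'an's theorem~\cite{E70}. It adds at least twice as many edges as it deletes, which is the observation behind~\cite{F15}. The second moves a vertex between parts, and we analyze it using the symmetry that underlies the involution in~\cite[Lemma~2.3]{MNNRW23}.

Section~\ref{sec:lemma} contains the estimate, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main2}.

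\section{The Counting Lemma}\label{sec:lemma}

The hypothesis of our one lemma is what the induction will supply.

\begin{lemma}\label{l:gain}
Let $H$ have at least one edge and let $n>r\geq 2h^2$. Let $G$ be an $n$-vertex graph in which every vertex is covered by at least $\ii(H,T_r(n))-\ii(H,T_r(n-1))$ embeddings. Then for every non-edge $xy$ of $G$, more than $M/2$ embeddings into $G+xy$ use $xy$.
\end{lemma}

\begin{proof}
Let $z$ lie in a largest part of $T_r(n)$, so that $T_r(n)\setminus z=T_r(n-1)$. In both $T_r(n)$ and $T_r(n-1)$, each vertex is non-adjacent to at most a $1/r$ fraction of the other vertices. A uniformly random $h$-set containing $z$ therefore spans at most $\binom h2/r<1/4$ non-edges on average. It follows that fewer than $\frac c4\binom{n-1}{h-1}$ of the injections covering $z$ fail to be embeddings.

By hypothesis, each vertex $x$ of $G$ is covered by at least as many embeddings as $z$ is, so the same bound holds for $x$. An $h$-set that is not a clique is the image of at least $c$ failing injections. Hence more than $3/4$ of the $h$-sets containing $x$ are cliques of $G$.

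Now let $xy$ be a non-edge. None of these cliques contains $y$, so a uniformly random $(h-1)$-subset of $V(G)-\{x,y\}$ forms a clique with $x$ with probability greater than $3/4$. Discarding a random element, we see that the same is true of a uniformly random $(h-2)$-subset $R$. Likewise, $R\cup\{y\}$ is a clique with probability greater than $3/4$. Thus $R\cup\{x,y\}$ is a clique of $G+xy$ for more than half of the $\binom{n-2}{h-2}$ choices of $R$, and each such clique is the image of $c$ embeddings that use $xy$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main2}}\label{sec:proof}

We now determine the structure of an extremal graph.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
We may assume that $H$ has an edge, and we use induction on $n$. If $n\leq r$, then $T_r(n)=K_n$ and both assertions are clear. Let $n>r$, and choose an $n$-vertex $K_{r+1}$-free graph $G$ with $\ii(H,G)$ maximum. We must show that $G\cong T_r(n)$.

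We have $\ii(H,G)\geq\ii(H,T_r(n))$ by the choice of $G$, and $\ii(H,G\setminus x)\leq\ii(H,T_r(n-1))$ for every vertex $x$ by induction. So Lemma~\ref{l:gain} applies. Each embedding it provides uses exactly one non-edge of $G$, and hence
\begin{equation}\label{e:gain}
\text{adding any $k\geq1$ edges to $G$ creates more than $kM/2$ embeddings.}
\end{equation}

\begin{claim}\label{clm:partite}
$G$ is complete multipartite.
\end{claim}

\begin{claimproof}
Let $K$ be the vertex set of a component of the complement of $G$. We show that $K$ is independent in $G$. Choose $v\in K$ whose degree in $G$ is largest, and put $A=V(G)-N(v)$, so that $v\in A\subseteq K$. Suppose that $G$ has $m$ edges inside $A$ and $k$ non-edges between $A$ and $N(v)$. Then
\[
|A|\deg(v)\geq\sum_{a\in A}\deg(a)=|A|\deg(v)-k+2m,
\]
so $k\geq 2m$. Form $G'$ by adding these $k$ non-edges and then deleting these $m$ edges. As $A$ is now independent and $N(v)$ contains no $K_r$, the graph $G'$ is $K_{r+1}$-free. If $k\geq1$, then \eqref{e:gain} gives
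\[
\ii(H,G')-\ii(H,G)>kM/2-mM\geq0,
\]
contrary to the choice of $G$. So $k=m=0$, which means that $K=A$ is independent.
\end{claimproof}

Since $G$ is $K_{r+1}$-free, it has at most $r$ parts. Add empty parts to make exactly $r$.

\begin{claim}\label{clm:balanced}
The sizes of the $r$ parts differ by at most one.
\end{claim}

\begin{claimproof}
Let $B$ be a smallest part, and suppose that some part $A$ has $|A|\geq|B|+2$. Then $|B|\leq(n-2)/r$. Partition $A$ as $\{v\}\cup B'\cup D$ with $|B'|=|B|$, so that $D\neq\emptyset$. Let $G'$ be the complete $r$-partite graph obtained by moving $v$ from $A$ to $B$.

Call an embedding \emph{special} if it covers both $v$ and some vertex of $D$. The number of non-special embeddings into $G$ is
\[
\ii(H,G\setminus v)+\ii(H,G\setminus D)-\ii\bigl(H,G\setminus(D\cup\{v\})\bigr).
\]
This number is the same for $G'$, because $G\setminus v=G'\setminus v$, and exchanging $B$ with $B'$ shows that $G\setminus D\cong G'\setminus D$.

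To pass from $G$ to $G'$, we join $v$ to $D\cup B'$ and then delete the edges from $v$ to $B$. By~\eqref{e:gain}, the edges to $D$ alone create more than $|D|M/2$ embeddings, all of them special. For $b\in B$ and $w\in D$, exactly $M(h-2)/(n-2)$ injections use $vb$ and cover $w$. So the number of special embeddings destroyed is at most
\[
|B||D|M\,\frac{h-2}{n-2}\leq\frac hr\,|D|M<\frac{|D|M}{2}.
\]
Hence $\ii(H,G')>\ii(H,G)$, a contradiction.
\end{claimproof}

Together, the two claims say that $G\cong T_r(n)$.
\end{proof}

\section{A Linear Bound}\label{sec:linear}

The same two local changes give a linear bound, at the price of a longer estimate. When $r$ is linear in $h$, very few injections may be embeddings, and $M$ overstates the cost of deleting an edge. We replace it by a quantity $W$ obtained by induction on $H$. Using such an induction to bound the number of embeddings with a prescribed value is an idea from~\cite{WKZ26}.

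\begin{theorem}\label{thm:linear}
The conclusions of Theorem~\ref{thm:main2} also hold for every $r\geq25\vv(H)$.
\end{theorem}

\begin{proof}
Fix $r$ and use induction on $h+n$. As before, assume that $H$ has an edge, that $n>r$, and that $G$ is extremal. Put
\[
T=T_r(n),\qquad I=\ii(H,T),\qquad L=0.92n,\qquad W=2\ee(H)I/L^2.
\]
The parts of $T$ have size at most $2n/r$. So when we embed $H$ into $T$ one vertex at a time, at least $n-2hn/r\geq L$ vertices always lie in parts not yet visited. Hence $W>0$ and, using the induction hypothesis,
\begin{equation}\label{e:spread}
\ii(H\setminus U,G)\leq\ii(H\setminus U,T)\leq I/L^{|U|}\qquad\text{for }\emptyset\neq U\subseteq V(H).
\end{equation}
Let $xy$ be any pair of vertices of $G$, adjacent or not. Choosing preimages and applying~\eqref{e:spread}, we see that at most $W$ embeddings into $G+xy$ use $xy$, and that at most $hW/L$ of these cover a given third vertex.

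\begin{claim}\label{clm:linear}
For each non-edge $xy$ of $G$, at least $0.6W$ embeddings into $G+xy$ use $xy$. Moreover, each vertex of $G$ lies in at most $2n/r$ non-edges.
\end{claim}

\begin{claimproof}
Let $a(u,x)$ count the embeddings into $G$ with $u\mapsto x$, and put
\[
s(u)=\ii(H\setminus u,T_r(n-1)),\qquad d(u,x)=s(u)-a(u,x).
\]
By induction, $a(u,x)\leq\ii(H\setminus u,G\setminus x)\leq s(u)$. Thus $d(u,x)\geq0$, and averaging over $x$ gives $s(u)\geq\ii(H,G)/n\geq I/n$.

Let $z$ lie in a largest part of $T$. The sum $\sum_u s(u)$ counts the injections into $T$ that cover $z$ and use no non-edge of $T\setminus z$. There are at most $n/r$ non-edges at $z$, and by~\eqref{e:spread} each is used by at most $W$ of these injections. The others are embeddings covering $z$. As in Section~\ref{sec:proof}, each vertex $x$ of $G$ is covered by at least as many embeddings as $z$ is, so
\begin{equation}\label{e:deficit}
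\sum_u d(u,x)\leq nW/r.
\end{equation}

Fix a non-edge $xy$ and an ordered pair $(u,u')$ with $uu'\in E(H)$. The embeddings into $G$ with $u\mapsto x$ have at least $a(u,x)/n$ distinct restrictions to $H\setminus\{u,u'\}$, and those with $u'\mapsto y$ have at least $a(u',y)/n$. A restriction of both kinds extends, by $u\mapsto x$ and $u'\mapsto y$, to an embedding into $G+xy$. By~\eqref{e:spread}, the number of such restrictions is at least
\[
\frac{a(u,x)+a(u',y)}{n}-\frac I{L^2}\geq\frac{2I}{n^2}-\frac I{L^2}-\frac{d(u,x)+d(u',y)}{n}.
\]
Sum over the $2\ee(H)$ pairs $(u,u')$. Each vertex occurs at most $h$ times in each coordinate, so by~\eqref{e:deficit} the total is at least $(2\cdot0.92^2-1-2h/r)W\geq0.6W$.

Finally, fix $x$ and let $xy$ range over the non-edges at $x$. The injections just found are all distinct. They cover $x$, use no non-edge of $G\setminus x$, and are not embeddings into $G$. The number of injections with these properties is $\sum_u\bigl(\ii(H\setminus u,G\setminus x)-a(u,x)\bigr)$, which is at most $nW/r$ by~\eqref{e:deficit}. So $x$ lies in at most $n/(0.6r)\leq2n/r$ non-edges.
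\end{claimproof}

Let $xy$ be a non-edge and let $Z$ be a set of at most $2n/r$ other vertices. Since $|Z|hW/L<0.1W$, more than $W/2$ embeddings into $G+xy$ use $xy$ and cover no vertex of $Z$. We use this in place of~\eqref{e:gain}.

In the proof of Claim~\ref{clm:partite}, apply it to each added edge $xy$, where $x\in A$, with $Z=A-\{x\}$; Claim~\ref{clm:linear} gives $|Z|\leq 2n/r$. If $k\geq1$, we obtain more than $kW/2$ new embeddings into $G'$, while at most $mW$ embeddings into $G$ are lost. In the proof of Claim~\ref{clm:balanced}, apply it to each pair $vw$ with $w\in D$, taking $Z=B$. We obtain more than $|D|W/2$ new special embeddings into $G'$, while at most $|B||D|hW/L<0.1|D|W$ special embeddings into $G$ are lost. Both claims therefore remain true, and $G\cong T_r(n)$.
\end{proof}

\section{Further Questions}

Apart from the constant, Theorem~\ref{thm:linear} is best possible: for large $h$, there are graphs on at most $h$ vertices that fail to be $K_{r+1}$-Tur\'an-good for some $r=h-2\sqrt h+O(1)$~\cite{WKZ26}. A conjecture of Lidick\'y and Murphy~\cite{LM21} predicts a positive answer to the following.

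\begin{question}
Is every graph $H$ $K_{r+1}$-Tur\'an-good for all $r\geq\vv(H)+1$?
\end{question}

For sparse graphs, the maximum degree $\Delta(H)$ may be a better parameter than the number of vertices.

\begin{question}
Is there an absolute constant $C$ such that every graph $H$ with an edge is $K_{r+1}$-Tur\'an-good for all $r\geq C\Delta(H)$?
\end{question}

The proof of Theorem~\ref{thm:linear} discards every embedding that meets a prescribed set of about $n/r$ vertices. This step would have to be replaced when $\vv(H)$ is much larger than $r$.

\end{document}
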